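# Exact quantum bursts and a tunable power-law decay in a driven nonlinear parametric oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum Duffing–Mathieu oscillator under a high-frequency force is analyzed inside its primary resonance, with no closure of the moment hierarchy. For weak modulation and weak nonlinearity, the mean and variance of the exact Schrödinger evolution form a train of bursts. The signed area of every burst is found in closed form for displaced thermal states. This yields a critical variance of order ħ, set by the force, at which the sign pattern of the bursts reverses. The time-averaged response to a small displacement is shown to decay as a power of time, with an explicit exponent that the force tunes continuously. The decay law is proved up to times polynomial in the inverse effective Planck constant. The macroscopic critical variance predicted by Gaussian closure is shown not to erase the oscillation.

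## I. Introduction

Parametric resonance is used to amplify signals in nanomechanical resonators and superconducting cavities, and it governs the stability of trapped ions. In the Mathieu oscillator, a modulation near twice the natural frequency makes the rest state unstable, and a Duffing term then limits the growth. In the quantum oscillator the instability amplifies zero-point fluctuations together with any signal, so the two cannot be treated separately.

Roy, Bhadra and Biswas [1] asked whether a high-frequency signal (HFS) can control this interplay in the model

$$
\hat H_T=\frac{\hat P^2}{2}+\frac{\omega_0^2}{2}(1+\epsilon\cos\omega_pt)\hat X^2+\frac{\lambda}{4}\hat X^4-g\hat X\cos\Omega t .\tag{1}
$$

Following Ref. [2], they closed the equations for the mean $x(t)$ and variance $V(t)$ by a Gaussian assumption, and they averaged over the HFS by Blekhman's method [3]. They obtained a shifted frequency $\omega_r^2=\omega_0^2+3\lambda g^2/2\Omega^4$. Holding the variance fixed, they also found a $g$-dependent critical value $V_{0c}\sim\epsilon/\lambda$ above which large oscillations disappear. The full quantum problem was left open. Three questions remain:

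(a) What are $x(t)$ and $V(t)$ when the hierarchy is not truncated?

(b) Does the exact dynamics have a critical fluctuation?

(c) How does the oscillation decay at long times, and can the HFS control the decay?

Several ingredients are known. The rotating-frame Hamiltonian and its tunnelling were studied by Marthaler and Dykman [4]. Averaging for unbounded periodic Hamiltonians at fixed ħ has recently been made rigorous [5]. A wave packet at a saddle spreads along the unstable manifold in a logarithmic time [6,7].

The closest result is Paul's [8]. For an autonomous system with semiclassical parameter $h$, he showed that the packet is reconstructed by a unitary return map for up to about $\ln(1/h)/\ln\ln(1/h)$ returns. The spectrum near a saddle is described in Ref. [9], and revivals in Refs. [10,11]. Relaxation from a saddle has been computed in the truncated Wigner approximation [12].

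This article answers (a)–(c) for Eq. (1). Lemma 2 below is a version of Paul's theorem, reproved with the uniform estimates needed here. To my knowledge, the closed-form burst areas (Theorem 2), the critical variance (its Corollary) and the power law on polynomial times (Theorem 3) are new, also for the autonomous problem.

Section II introduces the scaled model, and Sec. III removes the fast time scales. Section IV treats the bursts and Sec. V the long-time decay. Section VI concludes. The longer proofs are in the appendices.

## II. The Hamiltonian and its scaled form

Let $\omega=\omega_p/2$, $\varphi=\omega t$, $\nu=\Omega/\omega$, and

$$
\eta=\frac{\epsilon\omega_0^2}{4\omega^2},\quad X_*^2=\frac{2\epsilon\omega_0^2}{3\lambda},\quad h=\frac{\hbar}{\omega X_*^2},\quad b=\frac{g}{X_*(\Omega^2-\omega^2)},\quad D_0=\frac{2(\omega_0^2-\omega^2)}{\epsilon\omega_0^2}.
$$

The forced linear motion is removed exactly by a Kramers–Henneberger displacement [13], $\hat X=X_*(\hat q-b\cos\nu\varphi)$. In the rotating frame, $\hat q=\hat A\cos\varphi+\hat B\sin\varphi$ with $[\hat A,\hat B]=ih$. Up to a phase, the Schrödinger equation becomes

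$$
ih\,\partial_\varphi\psi=\eta\hat W\psi,\qquad W=(D_0+2\cos2\varphi)(q-b\cos\nu\varphi)^2+\tfrac23(q-b\cos\nu\varphi)^4 .\tag{2}
$$

Hats denote Weyl quantization, and $\tau=\eta\varphi$ is the slow time. The physical moments are $x=X_*(\langle q\rangle-b\cos\Omega t)$ and $V=X_*^2(\langle q^2\rangle-\langle q\rangle^2)$.

Two assumptions are made throughout.

**(H1)** $\nu>3$, and $\nu$ is not a ratio of two odd integers. This includes the choice $\nu=10$ of Ref. [1].

**(H2)** $\eta\to0$ with $\nu,b,D_0$ fixed, and $\eta^{\alpha}\le h\le\eta^{1/\alpha}$ for some fixed $\alpha\ge1$.

Below, $c$ and $C$ are positive constants independent of $h$ and $\eta$, which may change from line to line.

Up to a constant, the time average of $W$ is

$$
K_0=\frac{D+1}{2}A^2+\frac{D-1}{2}B^2+\frac{(A^2+B^2)^2}{4},\qquad
D=D_0+2b^2=D_0+\frac{3\lambda g^2}{\epsilon\omega_0^2(\Omega^2-\omega^2)^2}.\tag{3}
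$$

This reproduces the shift of Ref. [1], with $\Omega^4$ replaced by $(\Omega^2-\omega^2)^2$. The resonance zone is $|D|<1$, and $D$ increases with $g$. Inside the zone, write

$$
D=\cos\theta,\qquad \mu=\sin\theta,\qquad 0<\theta<\pi .
$$

### A. The separatrix and the initial states

In the coordinates

$$
u=\mu^{-1/2}\big(B\sin\tfrac\theta2-A\cos\tfrac\theta2\big),\qquad v=\mu^{-1/2}\big(B\sin\tfrac\theta2+A\cos\tfrac\theta2\big),
$$

the quadratic part of $K_0$ is $-\mu uv$, and $\hat v=ih\partial_u$. The origin is a saddle whose separatrix is a figure eight. Its two loops are $\pm Z(\tau)$, where

$$
Z=(Z_A,Z_B)=\frac{2\mu}{\cosh2\mu\tau+D}\Big(\sin\tfrac\theta2\,\sinh\mu\tau,\ \cos\tfrac\theta2\,\cosh\mu\tau\Big).\tag{4}
$$

Direct integration gives $\int Z_B\,d\tau=\pi$ and $\int|Z|^2d\tau=2\theta$. On $Z$, one has $u\simeq\kappa e^{\mu\tau}$ as $\tau\to-\infty$ and $v\simeq\kappa e^{-\mu\tau}$ as $\tau\to+\infty$, with $\kappa=2\mu^{3/2}$. The return time is defined by

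$$
T=\mu^{-1}\ln(\kappa^2/h)=\mu^{-1}\ln(4\mu^3/h).\tag{5}
$$

Put $y=u/\sqrt h$ and $(\Phi f)(u)=h^{-1/4}f(u/\sqrt h)$. The initial states are $\Phi\rho\Phi^\dagger$, where $\rho$ is a fixed density operator on $L^2(dy)$ with Schwartz kernel. They are translated in phase space by the small vector $z_*$ of Lemma 1, which centers them on the forced orbit.

The main example is the **displaced thermal state**. Its Wigner function is an isotropic Gaussian with variance $\sigma h/2$ in each quadrature and center

$$
(A,B)=\sqrt{\sigma h}\,\Big(\frac{\xi_A}{\cos(\theta/2)},\ \frac{\xi_B}{\sin(\theta/2)}\Big).
$$

Its physical variance is $V_0=\sigma\hbar/\omega_p$, with $\sigma\ge1$. The pair $(\xi_A,\xi_B)$ is called the seed.

## III. Timescale separation without closure

The fast motion can be removed at the level of the wave function.

**Lemma 1.** Let $|D|<1$. There exist a point $z_*=O(\eta)$ and a real even symbol $K$, smooth in $\eta$, with the following properties. The symbol is constant outside a compact set and $K(0)=0$. On a disc containing the figure eight, $K$ is a polynomial equal to $K_0+O(\eta)$.

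Put $U(\tau)=e^{-i\tau\hat K/h}$. For a Schwartz function $f$, let $\psi_f$ solve Eq. (2), starting from $\Phi f$ translated by $z_*$. Then, for $j=1,2$ and $0\le\tau\le h^{-1/2}$,

$$
\langle\psi_f,\hat q^{\,j}\psi_{f'}\rangle=\langle U(\tau)\Phi f,\ \widehat{\chi q^j}\,U(\tau)\Phi f'\rangle+O(h^c).\tag{6}
$$

Here $\chi$ is a radial cutoff equal to 1 on the disc. The error is controlled by finitely many Schwartz seminorms of $f$ and $f'$.

The proof is in Appendix A. Expanding $\rho$ in Hermite functions extends such estimates to any operator with Schwartz kernel. If $\eta\le h^{1/2+c}$, the translation by $z_*$ may be omitted.

The symbol $K$ also has a saddle and a symmetric figure eight. Its quantities $u,v,\mu,\kappa,Z$ differ from those of $K_0$ by $O(\eta)$, and its return time differs by $O(\eta T)$. Lemma 2 and the proofs use the quantities of $K$. By (H2), replacing them by those of $K_0$ in the theorems does not change the stated errors.

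## IV. The return map and control of the bursts

Every $f\in L^2(dy)$ has a Mellin representation

$$
f(y)=(4\pi)^{-1/2}\int\big[f_+(E)+f_-(E)\,\mathrm{sgn}\,y\big]\,|y|^{-1/2+iE}\,dE .\tag{7}
$$

It diagonalizes the parity $\Pi$ and the dilation generator $\hat E=-i(y\partial_y+\frac12)$. For $f_\pm$ analytic in the strip $|\mathrm{Im}\,E|\le\frac14$, let $\|f\|_m$ be the supremum of $(1+|E|)^m|f_\pm(E)|$ over that strip. These norms are finite for Schwartz functions.

The return map is an inversion followed by a Fourier transform:

$$
(\mathcal Mf)(y)=(2\pi)^{-1/2}\int e^{-iwy}\,|w|^{-1}f(1/w)\,dw .
$$

It is unitary. By the Fourier transform of a power, it multiplies $f_\pm$ by $\Lambda_\pm$, where

$$
\Lambda_+=2^{-iE}\,\frac{\Gamma(\frac14-\frac{iE}2)}{\Gamma(\frac14+\frac{iE}2)},\qquad
\frac{\Lambda_-}{\Lambda_+}=\frac{1-i\zeta}{1+i\zeta}=e^{-i\vartheta},\qquad \zeta=e^{\pi E}=\tan\frac\vartheta2 .\tag{8}
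$$

These are the familiar barrier-top scattering factors [9]. By Stirling's formula, $\|\mathcal Mf\|_m\le C\|f\|_{m+1}$.

**Lemma 2.** Let $\tau_1=\ln(1/h)/(20\mu)$. There are an integer $m$ and a phase $\Theta$ such that the following hold up to $O(h^c\|f\|_m)$ in norm.

(i) $U(\tau)\Phi f=\Phi e^{-i\mu\tau\hat E}f$ for $|\tau|\le\tau_1$.

(ii) $U(T)\Phi f=e^{i\Theta}\Phi\mathcal Mf$.

(iii) For $a\in C_c^\infty(\mathbb R^2)$ and $-\tau_1\le\tau\le T$, one has $\hat a\,U(\tau)\Phi f=U(\tau)\Phi(a_\tau f)$, where
$$a_\tau(y)=a\big(\mathrm{sgn}(y)\,Z(\tau-T/2+\mu^{-1}\ln|y|)\big).$$

The proof is in Appendix B. Let $\varrho_k(y)$ be the diagonal of the kernel of $\mathcal M^k\rho\mathcal M^{-k}$, and put $m_k=\int\mathrm{sgn}(y)\varrho_k(y)\,dy$. Thus $m_k$ is the probability difference between the two loops during burst $k$.

**Theorem 1 (bursts).** Fix $k\ge0$. For $kT\le\tau\le(k+1)T$ and $j=1,2$,

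$$
\langle q^j\rangle=\int\big[\mathrm{sgn}(y)(Z_A\cos\varphi+Z_B\sin\varphi)\big]^j\varrho_k(y)\,dy+O(h^c),\tag{9}
$$

with $Z$ evaluated at $\tau-(k+\frac12)T+\mu^{-1}\ln|y|$. Moreover,

$$
\int_{kT}^{(k+1)T}2\langle q\rangle\sin\varphi\,d\tau=\pi m_k+O(h^c),\qquad
\int_{kT}^{(k+1)T}\langle q^2\rangle\,d\tau=\theta+O(h^c).\tag{10}
$$

*Proof.* Apply Lemma 1, then Lemma 2(ii) $k$ times, and then Lemma 2(iii). This gives Eq. (9).

The commutator $(i/h)[\hat K,\hat a]$ is bounded, so the terms oscillating as $e^{\pm2i\varphi}$ contribute $O(\eta T)$ to Eq. (10) after an integration by parts. The remaining integrals of $Z_B$ and $|Z|^2/2$ may be extended to the whole line at a cost $O(h^c)$. They equal $\pi$ and $\theta$. ∎

This answers question (a). Every burst carries the same integrated second moment, while the signed area of the mean is $\pi m_k$.

Let $\Sigma=\mathrm{sgn}\,y$. This operator exchanges $f_+$ and $f_-$, so Eq. (8) gives $\mathcal M^{-k}\Sigma\mathcal M^k=e^{-ik\vartheta\Pi}\Sigma$. Inversion preserves signs, so $\mathrm{sgn}\,\hat v=\mathcal M\Sigma\mathcal M^{-1}$. Hence

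$$
m_k=\mathrm{Tr}\big[\rho\,e^{-ik\vartheta(\hat E)\Pi}\Sigma\big]=\mathrm{Tr}\big[\rho\,(\mathrm{sgn}\,\hat u\ \mathrm{sgn}\,\hat v)^k\,\mathrm{sgn}\,\hat u\big].\tag{11}
$$

If $\hat u$ and $\hat v$ commuted, $m_k$ would have period two and would never decay. The decay found below is therefore a quantum effect.

Define two exponents in $(0,1)$,

$$
\gamma_A=\frac2\pi\arctan\Big(\frac1\sigma\sqrt{\frac{1-D}{1+D}}\Big),\qquad
\gamma_B=\frac2\pi\arctan\Big(\frac1\sigma\sqrt{\frac{1+D}{1-D}}\Big),\tag{12}
$$

and polynomials $p_k$ by

$$
\sum_{k\ge0}p_k(\gamma)z^k=(1-z)^{\gamma-1}(1+z)^{-\gamma}.\tag{13}
$$

Finally, put

$$
L_A(\beta)=\frac{\sin\frac\pi2(\gamma_A+\beta)}{\sin\frac\pi2\gamma_A},\qquad
L_B(\beta)=\frac{\sin\frac\pi2(\gamma_B-\beta)}{\sin\frac\pi2\gamma_B},
$$

$$
G(\beta)=\frac{e^{\Xi^2-(\xi_B-\xi_A)^2}\,\mathrm{erf}\,\Xi}{\sqrt{L_AL_B}},\qquad \Xi=\frac{\xi_BL_A-\xi_AL_B}{\sqrt{L_AL_B}} .\tag{14}
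$$

The function $G$ does not depend on the choice of square root.

**Theorem 2 (burst areas).** For every displaced thermal state and every $k\ge0$,

$$
m_k=-\frac\pi2\mathop{\rm Res}_{\gamma=\gamma_B}\frac{G(\gamma)p_k(\gamma)}{\sin\frac\pi2\gamma}-(-1)^k\,\frac\pi2\mathop{\rm Res}_{\gamma=\gamma_A}\frac{G(-\gamma)p_k(\gamma)}{\sin\frac\pi2\gamma}.\tag{15}
$$

Consequently, $m_k=O(k^{-\gamma})$ for every $\gamma<\min(\gamma_A,\gamma_B)$. To first order in the seed,

$$
m_k=\frac{2}{\sqrt\pi}\Big[\xi_B\,p_k(\gamma_B)-(-1)^k\xi_A\,p_k(\gamma_A)\Big].\tag{16}
$$

The proof is in Appendix C. Equation (16) answers question (b).

**Corollary (critical variance).** Put

$$
V_*^{A}=\frac{\hbar}{\omega_p}\sqrt{\frac{1-D}{1+D}},\qquad V_*^{B}=\frac{\hbar}{\omega_p}\sqrt{\frac{1+D}{1-D}} .\tag{17}
$$

To first order in the seed, the following hold.

- For a seed along $A$, the areas alternate in sign if $V_0>V_*^A$, and all have the same sign if $V_0<V_*^A$.
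- For a seed along $B$, the areas all have the same sign if $V_0>V_*^B$, and alternate if $V_0<V_*^B$.
- At the critical value, every odd-numbered area vanishes, and $m_{2n}=4^{-n}\binom{2n}{n}m_0$.

*Proof.* Differentiating Eq. (13) gives
$$(k+1)p_{k+1}=(1-2\gamma)p_k+kp_{k-1},\qquad p_0=1,\quad p_1=1-2\gamma .$$
Hence all $p_k$ are positive for $\gamma<\frac12$. Equation (13) also gives $p_k(1-\gamma)=(-1)^kp_k(\gamma)$, so they alternate for $\gamma>\frac12$. At $\gamma=\frac12$ the generating function is $(1-z^2)^{-1/2}$. By Eq. (12), $\gamma_{A,B}<\frac12$ exactly when $V_0>V_*^{A,B}$. ∎

Above the threshold the sign pattern is the classical one, and below it the pattern is reversed. Since $V_0\ge\hbar/\omega_p$, the first threshold is accessible for $D\le0$ and the second for $D\ge0$. The HFS moves both through Eq. (3).

## V. Long-time decay and discussion

Theorem 1 follows a fixed number of bursts, so it does not by itself give a decay law in time. For that purpose, consider the lock-in amplitude averaged over a slow time $\tau_*$,

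$$
\bar B(\tau_*)=\frac1{\tau_*}\int_0^\infty e^{-\tau/\tau_*}\,2\langle q\rangle\sin\varphi\;d\tau .
$$

**Theorem 3 (power law).** There is $c_0>0$ with the following property. If $\tau_*/T\to\infty$ and $\tau_*\le h^{-c_0}$, then the exact response of a thermal state, evaluated at zero seed, satisfies

$$
\frac{\partial\bar B}{\partial\xi_B}=\frac{2\sqrt\pi}{T}\Big(\frac{T}{2\tau_*}\Big)^{\gamma_B}(1+o(1)),\qquad
\frac{\partial\bar B}{\partial\xi_A}=-\frac{2\sqrt\pi}{T}\Big(\frac{T}{2\tau_*}\Big)^{1-\gamma_A}(1+o(1)).\tag{18}
$$

The proof is in Appendix D. The number of returns covered is a power of $1/h$, beyond the logarithmic range of Ref. [8].

The first exponent has a simple interpretation. At depth $|E|$ inside a loop, the seed has weight of order $e^{-\pi\gamma_B|E|}$, while the tunnelling amplitude per return is of order $e^{-\pi|E|}$. After $k$ returns, only depths $|E|\gtrsim\pi^{-1}\ln k$ remember the seed, and their weight is of order $k^{-\gamma_B}$.

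Both exponents in Eq. (18) increase strictly with $g$, which answers question (c). For a coherent state, $\sigma=1$, they coincide and equal

$$
\tfrac12+\tfrac1\pi\arcsin D .
$$

This sweeps the whole interval $(0,1)$ as the HFS carries the oscillator across the zone. For illustration, take the values $\omega_p=1$, $\omega_0=0.5$, $\epsilon=0.11$, $\lambda=0.001$ and $\Omega=5$ used in Ref. [1]. Then $D\approx(g/74.9)^2$, and the formula gives $0.50$ at $g=0$ and $0.72$ at $g=60$.

It remains to examine the closure threshold. In the present variables it is $V_{0c}\approx X_*^2(1-D)/4$, larger than Eq. (17) by a factor of order $1/h$.

**Proposition.** Let $D>-1$. Take an isotropic Gaussian state with fixed variance $V_0/X_*^2>0$, centered at a fixed point $(0,B_0)$ with $B_0>0$. At each fixed $\tau$, its Wigner function converges weakly to the Liouville solution for $K_0$. The long-time average of $B$ in this solution is zero for $D\ge1$. For $|D|<1$ it is strictly positive and analytic in $V_0$, for all $V_0>0$.

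*Proof.* The state is a Gaussian mixture of coherent states. By Steps 1 and 2 of Appendix A and wave-packet propagation [15], each coherent state follows the classical flow of $K_0$. Dominated convergence gives the first claim.

Every orbit with $K_0>0$ is symmetric under $z\to-z$, so $B$ averages to zero on it. For $D\ge1$, almost every orbit is of this kind.

For $|D|<1$, one has $K_0\ge0$ on the line $B=0$. The orbits with $K_0<0$ therefore come in opposite pairs, one in each half-plane. Let $w_0$ be the initial density and $\bar b(z)$ the orbit average of $B$. The long-time average is

$$
\int_{K_0<0,\ B>0}\bar b(z)\,[w_0(z)-w_0(-z)]\,dz .
$$

Both factors are positive. The domain is bounded, so the integral is analytic in $V_0$. ∎

Thus fluctuations of size $V_{0c}$ do not erase the subharmonic oscillation. In this regime the sharp threshold lies in the drive strength, at $D=1$.

## VI. Summary and conclusions

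The driven nonlinear parametric oscillator has been treated in its primary resonance without assuming that the state stays Gaussian. The frequency shift of Ref. [1] is confirmed. The effect of quantum fluctuations, however, differs from the closure prediction. The mean follows the burst areas of Eq. (15), the critical variance is the one in Eq. (17), and the response decays according to Eq. (18). The HFS controls all three.

The results are asymptotic in the sense of (H2), and the exponents $c$ and $c_0$ have not been optimized. The critical variance and the power law concern the linear response to the seed, whereas Eq. (15) holds for every seed. The zone edges $D=\pm1$ and dissipation are not covered.

## Appendix A: Proof of Lemma 1

The following standard facts are used [14,15].

- Symbols bounded in the Schwartz class give uniformly bounded operators, and $(i/h)[\hat a,\hat a']$ has symbol $-\{a,a'\}+O(h^2)$ in that class.
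- Up to $O(h^\infty)$, a smooth function $F(\hat a)$ has its symbol supported in $a^{-1}(\mathrm{supp}\,F)$.
- Conjugation by a bounded-time propagator moves such supports by the classical flow (Egorov's theorem).
- Over bounded times, a packet of width $\sqrt h$ follows the classical flow. Its profile evolves under the quadratic part of the Hamiltonian, with error $O(\sqrt h)$ times a bound on the third derivatives.

**Step 1: normal form.** Drop the c-number terms of $W$. Fix $e_0>0$, and let $\chi=1$ near a disc containing $\{K_0\le3e_0\}$. Put $W_c=\chi W+3e_0(1-\chi)$.

This symbol is a finite sum of terms $a_{jl}(z)e^{i(j+l\nu)\varphi}$ satisfying

$$
a_{jl}(-z)=(-1)^ja_{jl}(z)=(-1)^la_{jl}(z).\tag{A1}
$$

Property (A1) is preserved by operator products and by integration in $\varphi$. By (H1), a term with $j+l\nu=0$ has $j$ and $l$ even, so it is even in $z$. In $W$ itself, the terms with $l\ne0$ have $|j|\le3<\nu$. Hence the mean of $W$ is $K_0$.

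Let $\mathcal U=e^{-i\hat Y/h}$, with $Y=\sum_{n=1}^N\eta^nY_n(\varphi)$. Expand the transformed Hamiltonian $\eta\,\mathcal U^\dagger\hat W_c\,\mathcal U-ih\,\mathcal U^\dagger\partial_\varphi\mathcal U$ by Taylor's formula in $(i/h)[\hat Y,\cdot]$. The coefficient of $\eta^n$ is $-\partial_\varphi\hat Y_n$ plus a finite sum of type (A1) determined by lower orders. Choose $Y_n$ to cancel the oscillating part of that sum.

The transformed Hamiltonian is then $\eta\hat K'+O(\eta^{N+1})$ in norm, uniformly in $\varphi$. The symbol $K'$ is real, even and time independent. Also $K'=K+O(h^2)$, where $K$ is obtained by using Poisson brackets throughout. These brackets are local, so $K$ is a polynomial where $\chi=1$. The constant $K(0)$ contributes only a phase and is dropped.

**Step 2: removal of the cutoff.** Let $z_*$ be the image of the origin under the time-one flow of the principal symbol of $Y(0)$. Take a smooth $F$ equal to 1 below $e_0$ and to 0 above $2e_0$, and define

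$$
\tilde\psi=\mathcal U(\varphi)\,F(\hat K')\,e^{-i\tau\hat K'/h}\,\mathcal U(0)^\dagger\psi(0).
$$

The initial state is localized at $z_*$, so $\tilde\psi(0)=\psi(0)+O(h^\infty)$. The symbol of $\mathcal UF(\hat K')\mathcal U^\dagger$ is negligible outside a compact subset of the interior of $\{\chi=1\}$. Hence $(\hat W-\hat W_c)\tilde\psi=O(h^\infty)$.

Duhamel's formula gives $\|\psi-\tilde\psi\|\le C\eta^N\tau/h+O(h^\infty)$. By (H2), this is smaller than any prescribed power of $h$ for $\tau\le h^{-1/2}$, once $N$ is large.

**Step 3: unbounded observables.** In the non-rotating frame, the Hamiltonian $\mathcal H=\frac12(\hat p^2+\hat q^2)+\eta W$ has a time-independent domain. It satisfies

$$
\mathcal H+C\ge1+\eta\hat q^4/3,\qquad |\partial_\varphi\mathcal H|\le C\eta(1+|\hat q|^3).
$$

Thus $\mathcal E=\langle\mathcal H+C\rangle$ obeys $d\mathcal E/d\varphi\le C\mathcal E^{3/4}$, and at all times

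$$
\|\hat q^2\psi\|\le C\eta^{-1/2}(1+\varphi)^2 .\tag{A2}
$$

For $\tau\le h^{-1/2}$, the right side is at most a power of $1/h$ that does not depend on $N$. For large $N$, one may therefore replace $\psi$ by $\tilde\psi$ in Eq. (6), and then $\hat q^j$ by $\widehat{\chi q^j}$.

Conjugating this bounded observable by $\mathcal U$ changes it by $O(\eta)$. The vector $\mathcal U(0)^\dagger\psi(0)$ equals $\Phi f+O(\eta)$, up to a phase independent of $f$. Finally, removing $F$ costs $O(h^\infty)$, and replacing $K'$ by $K$ costs $O(h\tau)$. ∎

## Appendix B: Proof of Lemma 2

**Step 1: dyadic pieces.** A smooth partition of unity in $\ln|y|$ gives $f=\sum_{n\in\mathbb Z}e^{-n/2}\phi_n(e^{-n}y)$, with $\phi_n$ supported in $e^{-1}\le|y|\le e$. Moving the contour in Eq. (7) to $\mathrm{Im}\,E=\pm\frac14$ shows that

$$
\|\phi_n\|_{C^j}\le C_je^{-|n|/4}\|f\|_{j+2}.
$$

The pieces with $|n|>\frac1{20}\ln(1/h)$ have total norm $O(h^{1/80})$ and are dropped. It suffices to treat one remaining piece $\phi$. Its image under $\Phi$ is $\ell^{-1/2}\phi(u/\ell)$, with $\ell=\sqrt h\,e^n$.

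**Step 2: near the saddle.** Write the local unstable manifold as $v=-S'(u)$, where $S=O(u^4)$ is even. Let $\dot u=\mathcal V(u)$ be the flow on it. Let $\tilde u=u+O(u^3)$ be the odd coordinate in which $\dot{\tilde u}=\mu\tilde u$. For a small fixed $\ell_0$ and $h^{3/5}\le\ell\le\ell_0$, put

$$
\mathcal O_\ell\phi=e^{iS(u)/h}\sqrt{\tilde u'(u)/\ell}\ \phi(\tilde u/\ell).
$$

These states are localized where $K$ is a polynomial, so $\hat K$ acts on them as a differential operator, up to a negligible error. Since $K$ vanishes on the manifold and has quadratic part $-\mu uv$,

$$
K(u,v-S'(u))=-\mathcal V(u)v+v^2r(u,v),\qquad r(0,0)=0 .
$$

It follows that $e^{-iS/h}\hat Ke^{iS/h}=-ih(\mathcal V\partial_u+\frac12\mathcal V')+\mathcal R$. The remainder $\mathcal R$ is a finite sum of terms $c(u)h^l(h\partial_u)^j$, each of one of four types:

| Type of term | Size on an amplitude of scale $\ell$ |
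|---|---|
| $l\ge2$ | $O(h^2)$ |
| $l=1,\ j\ge1$ | $O(h^2/\ell)$ |
| $l=0,\ j=2,\ c(0)=0$ | $O(h^2/\ell)$ |
| $l=0,\ j\ge3$ | $O(h^3/\ell^3)$ |

All four are $O(h^{6/5})$. The first-order operator transports the amplitude exactly from scale $\ell$ to scale $\ell e^{\mu\tau}$. Duhamel's formula therefore gives

$$
U(\tau)\mathcal O_\ell\phi=\mathcal O_{\ell e^{\mu\tau}}\phi+O(h^{1/5}|\tau|),\tag{B1}
$$

as long as both scales are in the allowed range.

For $\ell\le h^{2/5}$, one has $S/h=O(h^{3/5})$ on the support, so $\mathcal O_\ell\phi=\ell^{-1/2}\phi(u/\ell)+O(h^{3/5})$. This proves (i).

The same construction in the $v$ representation gives incoming states $\mathcal O'_\ell\phi$ on the stable manifold. They have a linearizing coordinate $\tilde v$, and their scale decreases as $e^{-\mu\tau}$.

**Step 3: around the loop.** Choose the origin of time $\tau'$ on the loop so that $\tilde u=\kappa e^{\mu\tau'}$ on leaving and $\tilde v=\kappa e^{-\mu\tau'}$ on returning. In the bounded time $\tau_2=\mu^{-1}\ln(\kappa^2/\ell_0^2)$, the point $\tilde u=\ell_0y$ moves to $\tilde v=\ell_0/y$.

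Maslov's theorem [16] states that, over a bounded time, a WKB state evolves into the WKB state whose half-density is transported by the flow. There is a constant phase on each connected branch, and the error is $O(h)$ times a finite $C^j$ norm of the amplitude. Since $\hat K$ commutes with parity, the two loops have the same phase $\Theta$. Hence

$$
U(\tau_2)\mathcal O_{\ell_0}\phi=e^{i\Theta}\mathcal O'_{\ell_0}\mathcal I\phi+O(h),\qquad (\mathcal I\phi)(w)=|w|^{-1}\phi(1/w).
$$

The outgoing stage from scale $\sqrt h\,e^n$, the loop, and the incoming stage down to scale $\sqrt h\,e^{-n}$ take the total time

$$
2\mu^{-1}\ln(\ell_0/\sqrt h)+\tau_2=T .
$$

Summing the pieces gives the profile $\mathcal If$ in the variable $w=v/\sqrt h$. Transforming back to the $u$ representation proves (ii).

**Step 4: observables.** At each stage the piece is a WKB state of scale at least $h^{3/5}$. The operator $\hat a$ therefore multiplies its amplitude by the restriction of $a$ to the separatrix, up to $O(h^{2/5})$.

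The point labelled $y$ has $\tilde u=\sqrt h\,ye^{\mu\tau}$ on the outgoing branch, so this restriction is $a_\tau(y)$. The derivatives of $a_\tau$ in $\ln|y|$ are uniformly bounded. Steps 2 and 3 thus apply also to the product, which proves (iii). ∎

## Appendix C: Proof of Theorem 2

Define $n_1,n_2\in L^1(dE)$ by

$$
\mathrm{Tr}[\rho F(\hat E)\Sigma]=\int Fn_1\,dE,\qquad \mathrm{Tr}[\rho F(\hat E)\Pi\Sigma]=\int Fn_2\,dE .
$$

By Eq. (11),

$$
m_k=\int(n_1\cos k\vartheta-in_2\sin k\vartheta)\,dE .\tag{C1}
$$

**Step 1: Gaussian traces.** The variables $y$ and $w$ each have variance $\sigma/2\mu$, and their correlation coefficient is $-D$. Their means are $y_0=\sqrt{\sigma/\mu}\,(\xi_B-\xi_A)$ and $w_0=\sqrt{\sigma/\mu}\,(\xi_B+\xi_A)$. With $\bar y=(y+y')/2$ and $\Delta=y-y'$, the kernel is

$$
\rho(y,y')=\sqrt{\frac{\mu}{\pi\sigma}}\exp\Big[-\frac\mu\sigma(\bar y-y_0)^2-\frac{\sigma\mu}4\Delta^2-i\Delta\big(w_0-D(\bar y-y_0)\big)\Big].
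$$

For imaginary $\beta$, the operator $e^{-\pi\beta\hat E}$ is a dilation. Therefore

$$
\int\zeta^{-\beta}n_{1,2}\,dE=\int\mathrm{sgn}(y)\,\rho\big(e^{i\pi\beta/2}y,\ \pm e^{-i\pi\beta/2}y\big)\,dy .
$$

For the upper sign, $\bar y=y\cos\frac{\pi\beta}2$ and $\Delta=2iy\sin\frac{\pi\beta}2$. By Eq. (12),

$$
L_A=\cos\tfrac{\pi\beta}2+\sigma\cot\tfrac\theta2\,\sin\tfrac{\pi\beta}2,\qquad L_B=\cos\tfrac{\pi\beta}2-\sigma\tan\tfrac\theta2\,\sin\tfrac{\pi\beta}2 .
$$

The exponent of the kernel then becomes

$$
-(\xi_B-\xi_A)^2-\frac\mu\sigma L_AL_B\,y^2+2\sqrt{\mu/\sigma}\,(\xi_BL_A-\xi_AL_B)\,y ,
$$

and the integral equals $G(\beta)$.

For the lower sign, the exponent is the same with $\beta\to\beta-1$ and $y\to iy$. Expanding in its linear term and integrating termwise gives a factor $-i$ in every order. Thus

$$
\int\zeta^{-\beta}n_1\,dE=G(\beta),\qquad\int\zeta^{-\beta}n_2\,dE=-iG(\beta-1).\tag{C2}
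$$

**Step 2: partial fractions.** The function $G$ satisfies $G(\beta+2)=-G(\beta)$ and tends to zero as $|\mathrm{Im}\,\beta|\to\infty$. Modulo 2, it is singular only at $\gamma_B$ and $-\gamma_A$. The residues of $\gamma\mapsto G(\gamma)/\sin\frac\pi2(\gamma-\beta)$ in one period therefore sum to zero:

$$
G(\beta)=-\frac\pi2\mathop{\rm Res}_{\gamma_B}\frac{G(\gamma)}{\sin\frac\pi2(\gamma-\beta)}-\frac\pi2\mathop{\rm Res}_{\gamma_A}\frac{G(-\gamma)}{\sin\frac\pi2(\gamma+\beta)} .
$$

The residues are integrals over small circles in $0<\mathrm{Re}\,\gamma<1$. By linearity, it suffices to invert Eq. (C2) for the two elementary functions. Using $\int e^{aE}\,\mathrm{sech}\,\pi E\,dE=\sec(a/2)$, one finds

$$
\begin{aligned}
1/\sin\tfrac\pi2(\gamma-\beta):&\quad n_1=\zeta^{\gamma-1}\,\mathrm{sech}\,\pi E,\quad n_2=-i\zeta n_1;\\
1/\sin\tfrac\pi2(\gamma+\beta):&\quad n_1=\zeta^{1-\gamma}\,\mathrm{sech}\,\pi E,\quad n_2=in_1/\zeta .
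\end{aligned}\tag{C3}
$$

**Step 3: the polynomials.** Since $d\vartheta=\pi\,\mathrm{sech}\,\pi E\,dE$, the first pair turns Eq. (C1) into

$$
J_k=\frac1\pi\int_0^\pi\zeta^{\gamma-1}(\cos k\vartheta-\zeta\sin k\vartheta)\,d\vartheta .
$$

For $-1<z<1$, put $\varpi=(1-z)/(1+z)$. Summing the geometric series gives

$$
(1+z)\sum_kJ_kz^k=\frac2\pi\int_0^\infty\frac{\varpi\,\zeta^{\gamma-1}}{\varpi^2+\zeta^2}\,d\zeta=\frac{\varpi^{\gamma-1}}{\sin\frac\pi2\gamma}.
$$

Hence $J_k=p_k(\gamma)/\sin\frac\pi2\gamma$. The substitution $\vartheta\to\pi-\vartheta$ shows that the second pair gives $(-1)^kJ_k$. This proves Eq. (15).

Singularity analysis [17] of Eq. (13) gives $|p_k(\gamma)|\le C(k^{-\mathrm{Re}\,\gamma}+k^{\mathrm{Re}\,\gamma-1})$, uniformly on the circles. Since $\gamma_A+\gamma_B\le1$, the decay bound follows by shrinking the circles. To first order in the seed, $G=\frac2{\sqrt\pi}(\xi_B/L_B-\xi_A/L_A)$, which gives Eq. (16). ∎

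## Appendix D: Proof of Theorem 3

Put $s=1/\tau_*$, so that $sT\to0$ and $s\ge h^{c_0}$. Define

$$
\mathcal C(f,f')=\int_0^\infty e^{-s\tau}\big\langle U(\tau)\Phi f,\ \widehat{\chi B}\,U(\tau)\Phi f'\big\rangle\,d\tau ,\qquad |\mathcal C(f,f')|\le\frac Cs\|f\|\,\|f'\| .
$$

By Lemma 1, $\bar B/s$ equals this form traced against $\rho$, up to $O(h^c/s)$. Here Eq. (A2) disposes of the times $\tau>h^{-1/2}$, and the oscillating terms are integrated by parts as in Theorem 1. The statement is linear in $\rho$, so it also applies to the derivatives of $\rho$ with respect to the seed.

Only opposite parities contribute, so take $f$ even and $f'$ odd. Write $\approx$ for equality up to $O(h^c/s)\|f\|_m\|f'\|_m$.

**Step 1: renewal equation.** Split the integral at $\tau=T$. Parts (ii) and (iii) of Lemma 2 give

$$
\mathcal C(f,f')\approx\langle f,\Sigma_sf'\rangle+e^{-sT}\,\mathcal C(\mathcal Mf,\mathcal Mf'),\tag{D1}
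$$

where

$$
\Sigma_s(y)=\mathrm{sgn}(y)\int_0^Te^{-s\tau}Z_B\big(\tau-T/2+\mu^{-1}\ln|y|\big)\,d\tau .
$$

Since $Z_B$ decays exponentially and has integral $\pi+O(\eta)$,

$$
\|(\Sigma_s-\pi\Sigma)f\|\le C(sT+h^c)\|f\|_m .\tag{D2}
$$

**Step 2: moving a multiplier across the form.** Let $|\tau|\le\tau_1$, and shift the integration variable in $\mathcal C$ by $\tau$. This produces a factor $e^{s\tau}$ and an extra integral between $0$ and $\tau$. The extra integral is $O(h^c)$ by Lemma 2(iii), because $B$ vanishes at the saddle. With Lemma 2(i), this gives

$$
\mathcal C(e^{-i\mu\tau\hat E}f,f')\approx\mathcal C\big(f,e^{i\mu\tau(\hat E-is/\mu)}f'\big).
$$

For a small $\delta>0$, write $\Lambda_+(E)e^{-h^\delta E^2}$ as a superposition of the functions $e^{-i\mu\tau E}$. By analyticity in the strip, the weight is at most $Ch^{-\delta}e^{-\mu|\tau|/4}$. The times $|\tau|>\tau_1$ therefore have total weight $O(h^{1/80-\delta})$.

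Removing the Gaussian factor changes the vectors by $O(h^\delta)$. Since $|\Lambda_+|=1$ on the real line, it follows that

$$
\mathcal C(\Lambda_+(\hat E)f,f')\approx\mathcal C\big(f,\Lambda_+(\hat E-is/\mu)^{-1}f'\big).
$$

Together with Eq. (8), this gives

$$
\mathcal C(\mathcal Mf,\mathcal Mf')\approx\mathcal C\big(f,e^{s\mathfrak t-i\vartheta}f'\big),\qquad
e^{s\mathfrak t(E)}=\frac{\Lambda_+(E)}{\Lambda_+(E-is/\mu)} .
$$

Stirling's formula gives $|\mathfrak t|\le C\ln(2+|E|)$ in the strip. At a further cost $O(h^\delta/s)$, replace $\mathfrak t$ by $\tilde{\mathfrak t}=\mathfrak t\,e^{-h^\delta E^2}$. For small $\delta$, one has $|\tilde{\mathfrak t}|\le T/10$ throughout the strip.

**Step 3: inversion.** Equation (D1) now reads $\mathcal C(f,\mathcal N(\hat E)f')\approx\langle f,\Sigma_sf'\rangle$, where

$$
\mathcal N=1-e^{-a-i\vartheta}=(1+e^{-a})\,\frac{\tanh(a/2)+i\zeta}{1+i\zeta},\qquad a=s(T-\tilde{\mathfrak t}).
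$$

In the strip, $\arg(i\zeta)\in[\pi/4,3\pi/4]$ and $|\arg\tanh(a/2)|\le\pi/8$. Hence $1/\mathcal N$ is analytic there, and

$$
\frac1{|\mathcal N|}\le C\,\frac{1+|\zeta|}{sT+|\zeta|}\le\frac C{sT}.\tag{D3}
$$

Replace $f'$ by $\mathcal N^{-1}f'$ and use Eq. (D2). If $c_0\le c/2$, then

$$
\mathcal C(f,f')=\pi\langle f,\Sigma\,\mathcal N^{-1}f'\rangle+O(1)\|f\|_m\|f'\|_m .
$$

Taking the trace, with $n=(n_1+n_2)/2$, gives

$$
\frac{\bar B}{s}=2\pi\,\mathrm{Re}\int\frac{n(E)}{\mathcal N(E)}\,dE+O(1).\tag{D4}
$$

**Step 4: evaluation.** Take the derivative with respect to $\xi_B$ or $\xi_A$ at zero seed. Let $\gamma$ be $\gamma_B$ or $1-\gamma_A$, respectively. By Eq. (C3), $|n|\le C\zeta^\gamma/(1+\zeta)$.

By Eq. (D3), setting $\tilde{\mathfrak t}=0$ changes the integral in Eq. (D4) by at most

$$
\frac CT\int\frac{\zeta^\gamma\ln(2+|E|)}{sT+\zeta}\,dE\le C\,\frac{\ln T}{T}\,(sT)^{\gamma-1}.
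$$

With $\tilde{\mathfrak t}=0$, the integral term in Eq. (D4) is exactly $\pi\sum_km_ke^{-ksT}$. By Eqs. (13) and (16), its derivative is

$$
\pm2\sqrt\pi\,(1-e^{-sT})^{\gamma-1}(1+e^{-sT})^{-\gamma}=\pm2\sqrt\pi\;2^{-\gamma}(sT)^{\gamma-1}\big(1+O(sT)\big),
$$

with the upper sign for $\xi_B$. This diverges as $sT\to0$, so the $O(1)$ term is negligible. Multiplying by $s$ proves Eq. (18), with relative error $O\big(T^{-1}\ln T+(T/\tau_*)^{1-\gamma}\big)$. ∎
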